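# An elementary proof of well-posedness and ε-continuity for quasi-linear Allen–Cahn equations with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Nakayashiki and Shirakawa proved that an Allen–Cahn system with total variation diffusion and a dynamic boundary condition is well posed, and that its solution depends continuously on the surface diffusion parameter $\varepsilon\ge0$. We give a short, direct proof of both theorems. A one-parameter regularization turns the system into a Lipschitz ordinary differential equation. One Gronwall estimate for differences then gives convergence of the approximations, uniqueness, and continuity in the data and in $\varepsilon$. The proof needs no Mosco convergence, no description of the subdifferential of the energy, and no existence theory for nonlinear evolution inclusions.

## 1. The theorems

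Let $\Omega\subset\mathbb R^N$ be a bounded domain with smooth boundary $\Gamma$, and let $T,\kappa>0$ and $\varepsilon\ge0$. If $N=1$, then $\Gamma$ carries the counting measure and $\nabla_\Gamma=0$. We consider

$$
\begin{aligned}
&\partial_tu-\operatorname{div}(\nu+\kappa^2\nabla u)+\beta(u)+g(u)\ni\theta,\qquad \nu\in\operatorname{Sgn}(\nabla u) &&\text{in }(0,T)\times\Omega,\\
&\partial_tu_\Gamma-\varepsilon^2\Delta_\Gamma u_\Gamma+(\nu+\kappa^2\nabla u)\cdot n_\Gamma+\beta_\Gamma(u_\Gamma)+g_\Gamma(u_\Gamma)\ni\theta_\Gamma &&\text{on }(0,T)\times\Gamma,
\end{aligned}
$$

with $u_\Gamma=u|_\Gamma$ and prescribed initial values. Here $\operatorname{Sgn}$ is the subdifferential of the Euclidean norm. We assume the following.

**(H1)** $\beta=\partial B$ and $\beta_\Gamma=\partial B_\Gamma$, where $B,B_\Gamma:\mathbb R\to[0,\infty]$ are convex, lower semicontinuous, and vanish at $0$. The two graphs have the same domain, an interval $I$. For some $c>0$, their minimal sections satisfy

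$$
|\beta^\circ|\le c(1+|\beta_\Gamma^\circ|),\qquad |\beta_\Gamma^\circ|\le c(1+|\beta^\circ|)\qquad\text{on }I.
$$

**(H2)** $g$ and $g_\Gamma$ are Lipschitz on $\overline I$, with constant $\ell$.

These conditions follow from (A1)–(A2) of [1]. Solutions take values in $I$, so we may assume that $g$ and $g_\Gamma$ are $\ell$-Lipschitz on $\mathbb R$.

### Notation

Let $H=L^2(\Omega)\times L^2(\Gamma)$ and $K=L^2(\Omega)^N\times H$. In both spaces, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the scalar product and norm. Elements of $H$ are written $U=(u,u_\Gamma)$, $Z=(z,z_\Gamma)$, and so on. Set

$$
V_0=\{(z,z|_\Gamma):z\in H^1(\Omega)\},\qquad V_\varepsilon=V_1=\{Z\in V_0:z_\Gamma\in H^1(\Gamma)\}\quad(\varepsilon>0),
$$

$$
b(U,Z)=\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma z_\Gamma,\qquad a_\varepsilon(U,Z)=\kappa^2\int_\Omega\nabla u\cdot\nabla z+\varepsilon^2b(U,Z).
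$$

A term containing $b$ is omitted when its coefficient is zero. We write $a_\varepsilon(Z)=a_\varepsilon(Z,Z)$, and likewise $b(Z)$. The space $V_\varepsilon$ is a Hilbert space with squared norm $\|Z\|^2+a_\varepsilon(Z)$. We abbreviate $L^2(0,T;H)$ to $L^2(H)$, similarly for other spaces, and put

$$
X_\varepsilon=C([0,T];H)\cap L^2(V_\varepsilon),\qquad \|U\|_{X_\varepsilon}^2=\max_{0\le t\le T}\|U(t)\|^2+\int_0^Ta_\varepsilon(U).
$$

Let $\mathcal GZ=(g(z),g_\Gamma(z_\Gamma))$ and $\Lambda Z=(\nabla z,z,z_\Gamma)\in K$. Let $M$ be the monotone graph in $K$ that acts pointwise as $\operatorname{Sgn}\times\beta\times\beta_\Gamma$. Finally, set

$$
\Psi(p,z,z_\Gamma)=\int_\Omega\big(|p|+B(z)\big)+\int_\Gamma B_\Gamma(z_\Gamma),\qquad E_\varepsilon(Z)=\tfrac12a_\varepsilon(Z)+\Psi(\Lambda Z),
$$

$$
D_\varepsilon=\{Z\in V_\varepsilon:E_\varepsilon(Z)<\infty\},\qquad D_*=\{Z\in H:z,z_\Gamma\in\overline I\text{ a.e.}\}.
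$$

Then $D_1\subset D_\varepsilon\subset D_*$.

A **solution** with data $U_0\in D_*$ and $\Theta=(\theta,\theta_\Gamma)\in L^2(H)$ is a function

$$
U\in X_\varepsilon\cap H^1_{\rm loc}((0,T];H)\cap L^\infty_{\rm loc}((0,T];V_\varepsilon),\qquad U(0)=U_0,
$$

with a *multiplier* $m=(\nu,\xi,\xi_\Gamma)\in L^2_{\rm loc}((0,T];K)$ such that, for a.e. $t$, we have $m\in M(\Lambda U)$ and

$$
\langle U',Z\rangle+a_\varepsilon(U,Z)+\langle m,\Lambda Z\rangle=\langle\Theta-\mathcal GU,Z\rangle\qquad\forall Z\in V_\varepsilon. \tag{1}
$$

Since $|\nu|\le1$ automatically, this is Definition 2.1 of [1].

Throughout, $C$ denotes positive constants depending only on $\Omega,T,\kappa,c,\ell,g(0),g_\Gamma(0)$. In particular, they do not depend on $\varepsilon$ or on the data.

**Theorem 1.** *For every $\varepsilon\ge0$, $U_0\in D_*$ and $\Theta\in L^2(H)$ there is a unique solution $U$. Put $A=1+\|U_0\|^2+\|\Theta\|_{L^2(H)}^2$. The multiplier can be chosen so that*

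$$
\|U\|_{X_\varepsilon}^2+\int_0^Tt\big(\|U'\|^2+\|m\|^2\big)\,dt+\sup_{0<t\le T}t\,a_\varepsilon(U(t))\le CA \tag{2}
$$

*and, if $U_0\in D_\varepsilon$,*

$$
\int_0^T\big(\|U'\|^2+\|m\|^2\big)\,dt+\sup_{0\le t\le T}a_\varepsilon(U(t))\le C\big(A+E_\varepsilon(U_0)\big). \tag{3}
$$

*Any two solutions with the same $\varepsilon$ satisfy*

$$
\|U^1-U^2\|_{X_\varepsilon}\le C\big(\|U_0^1-U_0^2\|+\|\Theta^1-\Theta^2\|_{L^2(H)}\big). \tag{4}
$$

**Theorem 2.** *Suppose that $\varepsilon_n\to\varepsilon$ in $[0,\infty)$, that $\Theta_n\rightharpoonup\Theta$ weakly in $L^2(H)$, and that $U_{0,n}\to U_0$ in $H$ with $U_{0,n},U_0\in D_*$. Then the corresponding solutions satisfy $U_n\to U$ in $X_\varepsilon$.*

Theorem 1 contains Main Theorem 1 of [1] with all three of its estimates. For (3), note that $\int_\Omega|\nabla u_0|\le C(1+a_\varepsilon(U_0))$.

Theorem 2 contains Main Theorem 2 of [1]. Indeed, convergence in $X_\varepsilon$ implies convergence in $C([0,T];H)\cap L^2(V_0)$. When $\varepsilon>0$, it also implies convergence of the traces in $L^2(0,T;H^1(\Gamma))$.

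## 2. Previous work and what is new

Calatroni and Colli [2] treated the semilinear problem, without $\operatorname{Sgn}$, by Yosida and Galerkin approximations. They also studied the limit of vanishing surface diffusion.

The quasi-linear theorems are due to Colli, Gilardi, Nakayashiki and Shirakawa [1], whose proof is the only one I know. It has four main parts:

1. a theorem transferring Mosco convergence to integral functionals;
2. Mosco convergence of a three-parameter family of energies, with a diagonal construction of recovery sequences;
3. identification of the subdifferentials of the approximate and limit energies, followed by the abstract theory of subdifferential flows;
4. for the limit in $\varepsilon$, convergence of time-integrated energies, with a separate analysis near $t=0$ when the initial energies are unbounded.

Later work on related energies also uses Mosco convergence [3, 4]. Giga, Łasica and Rybka [5] give a general convergence theorem for unforced gradient flows. It takes Mosco convergence as a hypothesis and does not construct the multipliers in (1).

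**The contribution here is a proof that needs none of these four parts.** It rests on two observations.

* Adding the viscosity $\lambda a_\varepsilon(U',Z)$, with $\lambda$ *equal to the Yosida parameter*, produces a Lipschitz ODE and preserves the $L^2$ estimate for the multipliers. The error it causes in that estimate is controlled by its own dissipation; see (11). This gives existence directly.
* The solution for $\varepsilon_n$ satisfies the equation for $\varepsilon$ up to a residual. The multiplier estimate bounds this residual in the dual of $L^2(V_\varepsilon)$. Density of the *linear* space $V_1$ in $V_0$ then handles the singular limit $\varepsilon=0$.

The proof also gives constants independent of $\varepsilon$. It does not use the hypothesis $B,B_\Gamma\in C(\overline I)\cap L^\infty(I)$ of [1], so it covers the quartic double-well potential as well.

The individual devices are classical. Pseudo-parabolic equations are treated in [6], and in [7] for total variation energies. The Cauchy argument for Yosida approximations comes from nonlinear semigroup theory [8, Chapter III]. Testing with Yosida approximations and comparing those of $\beta$ and $\beta_\Gamma$ is done in [1, 2]. The comparison (10) below is a rough version of [2, Lemma 4.4], which we prove in one line.

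## 3. Elementary tools

**Yosida approximation** [8, Propositions 2.6 and 2.11]. Let $j:\mathbb R^d\to[0,\infty]$ be convex and lower semicontinuous with $j(0)=0$, and let $\alpha=\partial j$. For $\lambda>0$, the function $j^\lambda(r)=\min_s\{j(s)+|r-s|^2/(2\lambda)\}$ is convex and $C^1$, and $0\le j^\lambda\le j$. Its gradient $\alpha^\lambda$ is monotone and $1/\lambda$-Lipschitz, and

$$
\alpha^\lambda(0)=0,\qquad \alpha^\lambda(r)\in\alpha\big(r-\lambda\alpha^\lambda(r)\big),\qquad |\alpha^\lambda|\le|\alpha^\circ|\ \text{ on the domain of }\alpha. \tag{5}
$$

Applying this to the three integrands of $\Psi$ gives a convex $C^1$ functional $\Psi^\lambda$ on $K$, with $0\le\Psi^\lambda\le\Psi$ and Lipschitz gradient $M^\lambda=(\operatorname{Sgn}^\lambda,\beta^\lambda,\beta_\Gamma^\lambda)$.

**Closedness of $M$.** If $m_k\in M(p_k)$ a.e., and $p_k\to p$, $m_k\rightharpoonup m$ in $L^2(\tau,T;K)$, then $m\in M(p)$ a.e.

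Indeed, put $\hat m=M^1(p+m)$ and $\hat p=p+m-\hat m$, so that $\hat m\in M(\hat p)$ by (5). Then

$$
0\le\int_\tau^T\langle m_k-\hat m,p_k-\hat p\rangle\longrightarrow-\int_\tau^T\|m-\hat m\|^2 .
$$

Hence $m=\hat m$ and $p=\hat p$.

**Sobolev spaces.** We use three standard facts.

* The embedding $V_0\subset H$ is compact.
* The pairs $(z,z|_\Gamma)$ with $z\in C^\infty(\overline\Omega)$ are dense in $V_0$ and in $H$. Hence so is $V_1$.
* If $\gamma:\mathbb R\to\mathbb R$ is Lipschitz and $Z\in V_\varepsilon$, then $\gamma(Z):=(\gamma(z),\gamma(z_\Gamma))\in V_\varepsilon$ and $\nabla\gamma(z)=\gamma'(z)\nabla z$. The same rule holds for $\nabla_\Gamma$ if $\varepsilon>0$. Here $\gamma'$ is set to $0$ where it does not exist.

It follows that **$D_1$ is dense in $D_*$** in the norm of $H$. To see this, let $P_k$ be the projections of $\mathbb R$ onto compact intervals $I_k\ni0$ increasing to $I$. Since $B$ and $B_\Gamma$ are bounded on $I_k$, we have $P_k(V_1)\subset D_1$, and so $P_k(H)\subset\overline{D_1}$. For $Z\in D_*$, dominated convergence gives $P_k(Z)\to Z$.

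**Lemma (difference estimate).** *Let $W\in X_\varepsilon\cap H^1_{\rm loc}((0,T];H)$ and $r\in L^1(0,T)$ satisfy*

$$
\langle W',W\rangle+a_\varepsilon(W)\le\ell\|W\|^2+r\quad\text{a.e. in }(0,T). \tag{6}
$$

*Then*

$$
\|W\|_{X_\varepsilon}^2\le C\Big(\|W(0)\|^2+\max_{0\le t\le T}\int_0^tr\Big). \tag{7}
$$

*Proof.* Let $S=\frac12\|W(0)\|^2+\max_t\int_0^tr$. Integrating (6) over $(\tau,t)$ and letting $\tau\downarrow0$ gives

$$
\tfrac12\|W(t)\|^2+\int_0^ta_\varepsilon(W)\le S+\ell\int_0^t\|W\|^2 .
$$

By Gronwall's inequality, the right side is at most $Se^{2\ell T}$. ∎

## 4. Proof of Theorem 1

Fix $\varepsilon\ge0$ and write $V,a,X,E$ for $V_\varepsilon,a_\varepsilon,X_\varepsilon,E_\varepsilon$.

### Step 1. Continuous dependence and uniqueness

Subtract the equations (1) for two solutions and test with $W=U^1-U^2$. Since $M$ is monotone, (6) holds with $r=\langle\Theta^1-\Theta^2,W\rangle$. Moreover,

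$$
\int_0^T|r|\le\sqrt T\,\|\Theta^1-\Theta^2\|_{L^2(H)}\|W\|_X .
$$

Now (7) and Young's inequality give (4), and hence uniqueness.

### Step 2. An ordinary differential equation

Assume for now that $U_0\in D_\varepsilon$. For $0<\lambda\le1$, we seek $U=U_\lambda$ with $U(0)=U_0$ and

$$
\langle U',Z\rangle+a(U+\lambda U',Z)+\langle m,\Lambda Z\rangle=\langle F,Z\rangle\qquad\forall Z\in V, \tag{8}
$$

where $m=m_\lambda:=M^\lambda(\Lambda U)$ and $F:=\Theta-\mathcal GU$.

The form $\langle\cdot,\cdot\rangle+\lambda a(\cdot,\cdot)$ is an equivalent scalar product on $V$. By the Riesz theorem, (8) therefore reads $U'=\mathcal F(U)+f(t)$, with $\mathcal F:V\to V$ globally Lipschitz and $f\in L^2(V)$. Picard iteration gives a solution $U\in H^1(0,T;V)$.

### Step 3. Three test functions

Put $e(t)=\frac12a(U(t))+\Psi^\lambda(\Lambda U(t))$ and $A_\lambda=A+\lambda a(U_0)$. The function $e$ is nonnegative and absolutely continuous, and $e(0)\le E(U_0)$.

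**Test with $U$.** Convexity and $\Psi^\lambda(0)=0$ give $\langle m,\Lambda U\rangle\ge\Psi^\lambda(\Lambda U)$. Thus

$$
\tfrac12\tfrac d{dt}\big(\|U\|^2+\lambda a(U)\big)+e\le\langle F,U\rangle .
$$

Since $\|F\|\le\|\Theta\|+C(1+\|U\|)$, Gronwall's inequality yields

$$
\|U\|_X^2+\int_0^T\big(e+\|F\|^2\big)\le CA_\lambda. \tag{9}
$$

**Test with $Z=\gamma(U)$, where $\gamma=\beta^\lambda+\beta_\Gamma^\lambda$.** Write $m=(\nu,\Xi)$, so that $\nu=\nabla u/\max\{\lambda,|\nabla u|\}$ and $\Xi=(\beta^\lambda(u),\beta_\Gamma^\lambda(u_\Gamma))$.

For $y\in\mathbb R$, let $s=y-\lambda\beta_\Gamma^\lambda(y)$. By (5), $s\in I$ and $|\beta_\Gamma^\circ(s)|\le|\beta_\Gamma^\lambda(y)|$. The Lipschitz bound for $\beta^\lambda$, together with (5) and (H1), gives

$$
|\beta^\lambda(y)|\le\frac{|y-s|}\lambda+|\beta^\circ(s)|\le c+(1+c)|\beta_\Gamma^\lambda(y)|. \tag{10}
$$

The same holds with the two graphs interchanged. Therefore $\|Z\|\le C(1+\|\Xi\|)$.

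Both $\beta^\lambda$ and $\beta_\Gamma^\lambda$ are nondecreasing and vanish at $0$, so $\beta^\lambda\beta_\Gamma^\lambda\ge0$. Also $\nu\cdot\nabla\gamma(u)\ge0$. Hence $\langle m,\Lambda Z\rangle\ge\|\Xi\|^2$.

Finally, $0\le\gamma'\le2/\lambda$, and $(p+\lambda q)\cdot p\ge-\lambda^2|q|^2/4$ for all vectors $p,q$. So, pointwise,

$$
(\nabla u+\lambda\nabla u')\cdot\nabla\gamma(u)=\gamma'(u)\,(\nabla u+\lambda\nabla u')\cdot\nabla u\ge-\tfrac\lambda2|\nabla u'|^2 .
$$

The same holds on $\Gamma$ if $\varepsilon>0$. Consequently

$$
a(U+\lambda U',Z)\ge-\tfrac\lambda2a(U'). \tag{11}
$$

With these three bounds, (8) gives

$$
\|\Xi\|^2\le\tfrac\lambda2a(U')+C\|F-U'\|(1+\|\Xi\|).
$$

By Young's inequality and $|\nu|\le1$,

$$
\|m\|^2\le C\big(1+\|F\|^2+\|U'\|^2+\lambda a(U')\big). \tag{12}
$$

**Test with $U'$.** This gives $e'+\frac12\|U'\|^2+\lambda a(U')\le\frac12\|F\|^2$. Adding a small multiple of (12), we obtain

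$$
e'+C^{-1}h\le C(1+\|F\|^2),\qquad h:=\|U'\|^2+\lambda a(U')+\|m\|^2 .
$$

Integrate this inequality as it stands, and again after multiplying by $t$. Using $(te)'=te'+e$ and (9), we get

$$
\sup_te(t)+\int_0^Th\,dt\le C\big(A_\lambda+E(U_0)\big),\qquad \sup_tt\,e(t)+\int_0^Tt\,h\,dt\le CA_\lambda. \tag{13}
$$

### Step 4. The limit $\lambda\to0$

Subtract the equations (8) for parameters $\lambda$ and $\mu$, and test with $W=U_\lambda-U_\mu$. By (5), $m_\lambda\in M(\Lambda U_\lambda-\lambda m_\lambda)$. Monotonicity of $M$ then gives (6) with

$$
r=-a(\lambda U_\lambda'-\mu U_\mu',W)-\langle m_\lambda-m_\mu,\lambda m_\lambda-\mu m_\mu\rangle .
$$

By (9) and (13), the integrals of $a(W)$, $\|m_\lambda\|^2$ and $\lambda a(U_\lambda')$ over $(0,T)$ are bounded independently of $\lambda$ and $\mu$. Hence $\int_0^T|r|=O(\sqrt\lambda+\sqrt\mu)$. Since $W(0)=0$, the lemma shows that $U_\lambda$ converges in $X$ to some $U$ with $U(0)=U_0$.

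By (13), along a sequence $\lambda\to0$ we have $U_\lambda'\rightharpoonup U'$ in $L^2(H)$ and $m_\lambda\rightharpoonup m$ in $L^2(K)$, while $\int_0^Ta(\lambda U_\lambda')\to0$. Test (8) with an arbitrary $Z\in L^2(V)$, integrate in time, and pass to the limit. Since $V$ is separable, this gives (1) for a.e. $t$. Also $\Lambda U_\lambda-\lambda m_\lambda\to\Lambda U$ in $L^2(K)$, so closedness gives $m\in M(\Lambda U)$.

For each $t$, the family $U_\lambda(t)$ is bounded in $V$ and converges in $H$, so it converges weakly in $V$. As $a(U_\lambda)\le2e$ and $A_\lambda\to A$, estimates (2) and (3) follow from (9) and (13) by weak lower semicontinuity. Thus $U$ is a solution.

### Step 5. General initial data

Let $U_0\in D_*$, and choose $U_{0,k}\in D_1$ converging to $U_0$ in $H$. Let $U_k,m_k$ be given by Step 4. By (4), $U_k$ converges in $X$ to some $U$ with $U(0)=U_0$. By (2), a subsequence of $(\sqrt t\,U_k',\sqrt t\,m_k)$ converges weakly in $L^2(H\times K)$.

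On every interval $(\tau,T)$ with $\tau>0$, we pass to the limit in (1) and in $m_k\in M(\Lambda U_k)$ as in Step 4. Estimate (2) persists by weak lower semicontinuity, and it gives the regularity required of a solution. ∎

## 5. Proof of Theorem 2

Discarding finitely many indices, we may assume $\varepsilon_n\ge\varepsilon/2$. Then $V_{\varepsilon_n}\subset V_\varepsilon$ and $a_\varepsilon(Z)\le4a_{\varepsilon_n}(Z)$ for $Z\in V_{\varepsilon_n}$.

### Step 1. Reduction to one regular initial value

Given $Y\in D_1$, let $\tilde U_n$ and $\tilde U$ be the solutions obtained by replacing every initial value with $Y$. The constant in (4) is independent of the surface diffusion parameter, so

$$
\limsup_n\|U_n-U\|_{X_\varepsilon}\le C\|U_0-Y\|+\limsup_n\|\tilde U_n-\tilde U\|_{X_\varepsilon}.
$$

Since $D_1$ is dense in $D_*$, it suffices to treat the case $U_{0,n}=U_0=Y\in D_1$.

In this case $E_{\varepsilon_n}(Y)$ and $\|\Theta_n\|_{L^2(H)}$ are bounded. By (2) and (3),

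$$
\sup_n\Big(\sup_t\|U_n(t)\|_{V_\varepsilon}+\|U_n'\|_{L^2(H)}+\|m_n\|_{L^2(K)}\Big)<\infty. \tag{14}
$$

The corresponding norms of $U$ and $m$ are finite as well.

### Step 2. The residual

For a.e. $t$, define a linear functional on $V_\varepsilon$ by

$$
R_n(Z)=\langle U_n'+\mathcal GU_n-\Theta_n,Z\rangle+a_\varepsilon(U_n,Z)+\langle m_n,\Lambda Z\rangle .
$$

By (14), there is a constant $C_*$, depending on the data but not on $n$, such that

$$
\int_0^T|R_n(Z)|\le C_*\|Z\|_{L^2(V_\varepsilon)}\qquad\forall Z\in L^2(V_\varepsilon). \tag{15}
$$

The equation for $U_n$ says that

$$
R_n(Z)=(\varepsilon^2-\varepsilon_n^2)\,b(U_n,Z)\qquad\forall Z\in V_{\varepsilon_n}. \tag{16}
$$

Let $W_n=U_n-U$, which takes values in $V_\varepsilon$. Subtract equation (1) for $U$, tested with $W_n$, from the definition of $R_n(W_n)$. By monotonicity of $M$, the function $W_n$ satisfies (6) with

$$
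r=R_n(W_n)+\langle\Theta_n-\Theta,W_n\rangle .
$$

Since $W_n(0)=0$, the lemma reduces the theorem to the two limits

$$
\int_0^T\big(R_n(W_n)\big)^+\to0,\qquad \max_t\Big|\int_0^t\langle\Theta_n-\Theta,W_n\rangle\Big|\to0. \tag{17}
$$

### Step 3. The first limit

If $\varepsilon>0$, then $V_{\varepsilon_n}=V_\varepsilon$, and we may take $Z=W_n$ in (16). By (14), $\int_0^T|b(U_n,W_n)|$ is bounded, and the limit follows.

If $\varepsilon=0$, fix $Z\in L^2(V_1)$ and split $W_n=(Z-U)+(U_n-Z)$. The second summand lies in $V_{\varepsilon_n}$, so (16) gives

$$
R_n(W_n)=R_n(Z-U)-\varepsilon_n^2\,b(U_n,U_n-Z)\le|R_n(Z-U)|+\tfrac14\varepsilon_n^2\,b(Z).
$$

By (15),

$$
\limsup_n\int_0^T\big(R_n(W_n)\big)^+\le C_*\|Z-U\|_{L^2(V_0)} .
$$

The right side can be made arbitrarily small, because $L^2(V_1)$ is dense in $L^2(V_0)$.

### Step 4. The second limit

By (14), the compact embedding $V_0\subset H$ and the Arzelà–Ascoli theorem, $\{W_n\}$ is relatively compact in $C([0,T];H)$. The map $(t,W)\mapsto\mathbf 1_{(0,t)}W$ is continuous from $[0,T]\times C([0,T];H)$ to $L^2(H)$. Hence all the functions $\mathbf 1_{(0,t)}W_n$ lie in one compact subset of $L^2(H)$.

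The sequence $\Theta_n-\Theta$ is bounded and weakly null. Its scalar products therefore tend to zero uniformly on that compact set. This proves (17), and with it Theorem 2. ∎
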